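\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Rr}{{\mathcal R}}

\title{On the hyperbolicity of random hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that a hypersurface of degree $d$ in $\PP^n$ with random $\pm1$
coefficients is Kobayashi hyperbolic with high probability as
$d\to\infty$. Over a fixed finite field we find the asymptotic
probability that a hypersurface contains a rational curve. For large
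$d$, the Zariski closure of the set of non-hyperbolic complex
hypersurfaces has codimension exactly $d-2n+3$.
\end{abstract}
\maketitle

\section{Introduction}
We study the curves, algebraic or transcendental, that lie on a
hypersurface whose equation has independent discrete coefficients. Fix
$n\ge2$. For $\beta\in\ZZ_+^{n+1}$ write $|\beta|=\sum\beta_i$ and
$z^\beta=\prod z_i^{\beta_i}$, and let
\[
F(z_0,\dotsc,z_n)=\sum_{|\beta|=d}a_\beta z^\beta,\qquad
X_F=\{F=0\}\subset\PP^n.
\]
We call $F$ a \emph{Bernoulli form} if the $a_\beta$ are independent
uniform signs. An \emph{entire curve} is a non-constant holomorphic map
from $\CC$, and a compact complex space is Kobayashi hyperbolic exactly
when it contains no entire curve \cite{Brody}. Kobayashi conjectured that
a generic hypersurface of large degree is hyperbolic, and that so is its
complement. Our main result is that random signs are generic enough.

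\begin{thm}\label{thm:signs}
Let $F$ be a Bernoulli form of degree $d$. There are $c,C>0$, depending
only on $n$, such that
\[
\prob\big(X_F\textrm{ and }\PP^n(\CC)\setminus X_F
\textrm{ are Kobayashi hyperbolic}\big)\ge1-Ce^{-cd}.
\]
\end{thm}

For continuously distributed coefficients and large $d$ the probability
is $1$, because the conjecture holds on a Zariski open set of forms. This
is due to Siu \cite{Siu}, Brotbek \cite{Bro} and Brotbek and Deng
\cite{BDe}; see \cite{BK} for polynomial degree bounds. These theorems do
not say how many of the finitely many sign forms lie in the open set. For
the simpler property of smoothness, the corresponding question was raised
by Browning and Sawin \cite{BS} and answered by Ono and Swaminathan
\cite{OS}. Nothing in our proof is special to signs: for independent
discrete coefficients with atoms of mass at most $\rho$, and $d\ge C$,
the failure probability is at most $d^C\rho^{cd}$.

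The argument works in every characteristic, and over a finite field it
gives a precise answer.

\begin{thm}\label{thm:finite}
Fix $n$ and $q$, and let $F$ be uniform among the forms of degree $d$
over $\FF_q$. There is $c>0$ such that, with probability $1-O(q^{-2d})$,
every irreducible curve $T\subset X_F$ over $\overline{\FF}_q$, other
than a line defined over $\FF_q$, has geometric genus at least
$cd\deg T$. If $\ell$ is the number of lines in $\PP^n$ defined over
$\FF_q$, then
\[
\prob\big(X_F\textrm{ contains a rational curve over }
\overline{\FF}_q\big)=\ell q^{-d-1}+O(q^{-2d}).
\]
\end{thm}

Since smooth hypersurfaces have positive density \cite{Poo}, almost all
of them contain no rational curve, although some of arbitrarily large
degree are unirational \cite{Shi}. The closest earlier result we know is
the extension of Clemens' theorem \cite{Cle} to positive characteristic
by Riedl and Woolf \cite{RW}. It places the hypersurfaces that contain a
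rational curve in a countable union of subvarieties of codimension at
least $d-2n+2$. Such a union could contain every form over
$\overline{\FF}_q$.

The dominant role of lines can also be stated without probability. Among
the complex forms of degree $d$, let $\Ll$ be the set of those that
vanish on a line. Let $\Ll'$ be the closure of the set of those that have
at most two distinct zeros on some line.

\begin{thm}\label{thm:zariski}
There is $C=C(n)$ such that the following holds for $d\ge C$. The Zariski
closure of the set of $F$ for which $X_F$ is not hyperbolic has
codimension $d-2n+3$, and is the union of $\Ll$ and a closed set of
codimension at least $2d-C$. The same is true for $\PP^n\setminus X_F$,
with $d-2n$ and $\Ll'$ in place of $d-2n+3$ and $\Ll$.
\end{thm}

Guo, Hou and Xie \cite{GHX} recently showed that these two sets have real
Hausdorff codimensions $2(d-2n+3)$ and $2(d-2n)$, for $n\ge8$ and large
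$d$. That leaves open the size of their Zariski closures, which Theorem
\ref{thm:zariski} determines for all $n\ge2$. On the other hand, for
large $n$ their theorem reaches the optimal range of degrees, while our
threshold for $d$ is very large.

Finally, we have a random version of Debarre's conjecture \cite{Deb},
which was proved for generic equations by Xie \cite{Xie} and by Brotbek
and Darondeau \cite{BDa}.

\begin{thm}\label{thm:ample}
Fix $m$ with $n/2\le m<n$. Let $F_1,\dotsc,F_m$ be independent forms of
degree $d$, either Bernoulli or uniform over a fixed finite field. With
probability at least $1-Ce^{-cd}$ the cotangent sheaf of
$\{F_1=\dotsb=F_m=0\}$ is ample.
\end{thm}

All four theorems rest on one fact. Differentiating $F=0$ along an entire
curve, or a curve of small genus, gives linear relations of small height
between the partial derivatives of $F$. For a random $F$, there cannot be
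$n$ independent relations of this kind. In section \ref{sec:rel} we state
this precisely (Theorem \ref{thm:main}) and prove a deterministic
version, valid outside an exceptional set of large codimension and
polynomial degree. Section \ref{sec:anti} contains a Littlewood--Offord
estimate for the derivatives of a random polynomial. In section
\ref{sec:expose} we combine it with Bezout's inequality to avoid the
exceptional set, and in section \ref{sec:curves} we deduce the theorems
above.

{\it Convention}. The letters $C$ and $c$ stand for positive constants
whose values may vary. They may depend on the fixed integers $n$, $m$ and
$k$ below, but not on $d$, $E$ or $\rho$. In sections
\ref{sec:rel}--\ref{sec:expose} only $c$ may depend on the
characteristic. We always assume $d\ge C$. The degree of an algebraic set
is the sum of the degrees of all its irreducible components.

\section{Linear relations between forms}\label{sec:rel}
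Let $K_0$ be a perfect field of characteristic $p\ge0$, with algebraic
closure $K$. Fix $n,m,k\ge1$ and put $r=m\binom{n+k}{k}$. For
$\alpha\in\ZZ_+^n$ define a linear operator on polynomials in
$x=(x_1,\dotsc,x_n)$ by
\[
\theta_\alpha x^\beta=\binom\beta\alpha x^\beta,\qquad
\binom\beta\alpha=\prod_i\binom{\beta_i}{\alpha_i}.
\]
For an $m$-tuple $f$ of polynomials, let $Jf$ be the column vector of the
$r$ polynomials $\theta_\alpha f_j$, $|\alpha|\le k$. If all $x_i\ne0$,
then $Jf(x)$ lists the Taylor coefficients of $f$ at $x$ up to order $k$,
rescaled by the factors $x^\alpha$. Put
\[
S=\{(x,\lambda):x\in(K^*)^n,\ \lambda\textrm{ an $n\times r$ matrix of
rank }n\}.
\]
Given an integer $E\ge1$, call an algebraic subset of $K^n$ \emph{small}
if it is defined and irreducible over $K_0$, and is either finite or a
curve of degree less than $E$.

\begin{thm}\label{thm:main}
There is $\varepsilon=\varepsilon(n,m,k)>0$ such that the following holds
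for $A=\lfloor\varepsilon d\rfloor$ and $1\le E\le cd$. Let $f$ be an
$m$-tuple of polynomials of degree at most $d$ with independent discrete
coefficients in $K_0$. Assume that the coefficients of the monomials of
degree less than $d$ have atoms of mass at most $\rho$. Then with
probability at least $1-d^C\rho^{cEd}$ there exist
\begin{itemize}
\item a union $\Gamma$ of at most $d^C$ small sets, and
\item a list of at most $d^C$ triples $(t,P,Q)$, where $1\le t\le d^C$ is
an integer and $P,Q\in K[x,\lambda]$ have degree at most $t$ in $\lambda$
and at most $At/(4n)$ in $x$,
\end{itemize}
with this property: whenever $(x,\lambda)\in S$, $\lambda Jf(x)=0$,
$x\notin\Gamma$ and $1\le i\le n$, some triple in the list satisfies
\begin{equation}\label{eq:identity}
P(x,\lambda)\ne0,\qquad x_i^{At}P(x,\lambda)=Q(x,\lambda).
\end{equation}
A single value of $c$ works for $p=0$ and for all $p>d^C$.
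\end{thm}

The point of \eqref{eq:identity} is that along a curve it forces the
height of $\lambda$ to be at least $A/(4n)$ times that of $x$.

The general plan comes from Brotbek and Darondeau \cite{BDa,Bro}: view
the equation as a combination of high powers with coefficients of low
degree, find an exceptional set of large codimension, and move the
coefficients to avoid it. Here only a small part of $f$ has that shape.
We must allow the rest of $f$ to be arbitrary, and we need a polynomial
bound on the degree of the exceptional set.

We recall the tools. By Bezout's inequality,
$\deg(V\cap V')\le\deg V\deg V'$. Linear projections do not increase the
degree, and a variety of degree $\Delta$ is cut out by polynomials of
degree at most $\Delta$. Conversely, a subset of a space of bounded
dimension that is cut out by polynomials of degree at most $\Delta$ has
degree at most $\Delta^C$. See \cite{Hei} for these facts. Next, if $Z$
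is a reduced projective algebraic set of pure dimension $D$ and degree
$\Delta$, its Hilbert function satisfies
\begin{equation}\label{eq:hilbert}
\sum_{j=0}^{\min(\Delta-1,t)}\binom{t-j+D}{D}\le\Hh_Z(t)\le
\Delta\binom{t+D}{D}\qquad(t\ge1).
\end{equation}
The lower bound is Sombra's \cite{Som} and the upper bound is Chardin's
\cite{Cha}.

Set $\kappa=nr+n\dim S$. Fix an integer $\nu>\kappa$ so large that
\begin{equation}\label{eq:nu}
2^n\Big(\Big(1+\frac{n+1}{\nu}\Big)^\kappa-1\Big)\le\frac12,
\end{equation}
and put $b=\lceil d/\nu\rceil$, $d'=\nu b$ and $e=(n+1)b$. Let
$u_1,\dotsc,u_r$ be \emph{arbitrary} forms of degree $d'$ in
$z_0,\dotsc,z_n$. Let $u_{r+1},\dotsc,u_N$ be all the monomials of degree
$\nu$ in $z_0^b,\dotsc,z_n^b$. Note that $N$ does not depend on $d$.
These monomials have no common zero, so the kernel $M$ of
$u:\Oo^N\to\Oo(d')$ is a vector bundle of rank $N-1$ on $\PP^n$. Our
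first lemma is a variant of the global generation statements used in
\cite{Cle,Voi}.

\begin{lem}\label{lem:gg}
The bundle $M(e)$ is generated by global sections.
\end{lem}
\begin{proof}
Its sections are the relations between the $u_l$ with coefficients of
degree $e$. Consider a point with $z_j\ne0$. Every monomial $z^\beta$ of
degree $d'+e$ has $\sum\lfloor\beta_i/b\rfloor\ge\nu$, so it is divisible
by one of $u_{r+1},\dotsc,u_N$. Hence for each $l\le r$ there is a
relation expressing $z_j^eu_l$ through $u_{r+1},\dotsc,u_N$. If $l>r$ and
$u_l\ne z_j^{d'}$, choose $i\ne j$ with $z_i^b\mid u_l$ and take the
relation
\[
z_j^eu_l=z_j^{e-b}z_i^bu_{l'},\qquad u_{l'}=u_lz_j^b/z_i^b.
\]
Order $u_{r+1},\dotsc,u_N$ by increasing power of $z_j$. Our $N-1$
relations then form a triangular system with $z_j^e$ on the diagonal, so
they span the fibre.
\end{proof}

We now examine $n$ relations at once. With $\Lambda$ denoting an
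$n\times N$ matrix, let
\[
Y=\{([z],[\Lambda])\in\PP^n\times\PP^{nN-1}:\Lambda u(z)=0\}.
\]
This is the bundle of lines in $M^{\oplus n}$, and it has dimension
$nN-1$. Let $H$ and $L$ be the hyperplane classes of the two factors. The
$n$ equations of $Y$ are transversal, so its class is $(L+d'H)^n$.

\begin{lem}\label{lem:numbers}
If $Z\subset Y$ is irreducible, of dimension $D$ and codimension at most
$\kappa$, then
\[
H^jL^{D-j}Z\le2^{n+1}d^{-j}\,L^DZ\qquad(0\le j\le D).
\]
\end{lem}
\begin{proof}
Let $a$ be the codimension. The Chow ring of $Y$ is generated by $H$ and
$L$, so in this ring
\[
[Z]=\sum_{i=0}^{\min(n,a)}\mu_iH^i(L-eH)^{a-i},\qquad\mu_i\in\ZZ.
\]
We claim that all $\mu_i\ge0$. Lemma \ref{lem:gg} gives a surjection
$\Oo(-e)^R\to M^{\oplus n}$. It induces a smooth map $U\to Y$, where
$U\subset\PP^n\times\PP^{R-1}$ is the complement of the projectivized
kernel. The class $L-eH$ pulls back to the hyperplane class $L'$ of
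$\PP^{R-1}$. The complement of $U$ has codimension $n(N-1)>\kappa$, so
removing it does not change the Chow group in codimension $a$. Thus the
closure of the preimage of $Z$ has class $\sum\mu_iH^i(L')^{a-i}$. An
effective class on a product of projective spaces has non-negative
coefficients, and the claim follows.

Computing in $\PP^n\times\PP^{nN-1}$ we get
\[
H^jL^{D-j}Z=\sum_i\mu_i\,(d')^{n-i-j}\,\sigma_i(n-i-j),
\]
where $\sigma_i(l)$ is the coefficient of $w^l$ in
$(1-\frac{e}{d'}w)^{a-i}(1+w)^n$. This coefficient vanishes for $l<0$.
Since $e/d'=(n+1)/\nu$, by \eqref{eq:nu} it differs from $\binom nl$ by
at most $\frac12$. So it lies between $\frac12$ and $2^n$ for
$0\le l\le n$. Comparing term by term with the case $j=0$ gives the
lemma.
\end{proof}

Lemma \ref{lem:numbers} is the kind of hypothesis that appears in Siu's
criterion for bigness. We need an effective version, and obtain it from
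Hilbert functions as in Habegger's work on bounded height \cite{Hab}.
Degrees in $Y$ are taken with respect to $L+H$.

\begin{lem}\label{lem:B}
There is $\varepsilon=\varepsilon(n,m,k)>0$ for which the following
holds, with $A=\lfloor\varepsilon d\rfloor$. There are a closed set
$B\subset Y$, of codimension greater than $\kappa$ and degree at most
$d^C$, and a list of at most $d^C$ triples $(t,P,Q)$, with
$1\le t\le d^C$ and $P,Q$ forms of bidegree $(t,t)$ in $(z,\Lambda)$,
such that for each point of $Y\setminus B$ with $z_0\ne0$, and each
$1\le i\le n$, some triple satisfies
\[
P\ne0,\qquad z_i^{At}P=z_0^{At}Q
\]
at that point.
\end{lem}
\begin{proof}
Let $Z$ be as in Lemma \ref{lem:numbers} and not contained in
$\{z_0=0\}$. Let $\Delta=(L+H)^DZ$ be its degree. For small $\varepsilon$
and large $d$,
\[
(L+(A+1)H)^DZ\le
\Big(1+2^{n+1}\Big(\Big(1+\frac{A+1}{d}\Big)^{nN}-1\Big)\Big)L^DZ
\le\tfrac32\Delta.
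\]
Let $R_{j,t}$ be the space of restrictions to $Z$ of forms of bidegree
$(j,t)$. Apply \eqref{eq:hilbert} to the embeddings of $Z$ given by $L+H$
and by $L+(A+1)H$. For $t\ge\Delta$ we get
\[
\dim R_{t,t}\ge\Delta\frac{(t-\Delta)^D}{D!},\qquad
\dim R_{(A+1)t,t}\le\frac32\Delta\frac{(t+D)^D}{D!}.
\]
So $2\dim R_{t,t}>\dim R_{(A+1)t,t}$ for some $t\le C\Delta$. Hence for
each $i$ the linear map $(P,Q)\mapsto z_i^{At}P-z_0^{At}Q$ on
$R_{t,t}\oplus R_{t,t}$ has a non-zero element $(P_i,Q_i)$ in its kernel.
Here $P_i\ne0$, because $Z$ is irreducible and $z_0$ does not vanish
identically on it. Add the $n$ triples $(t,P_i,Q_i)$ to the list. They
serve for every point of $Z$ outside $Z\cap\{P_1\dotsm P_n=0\}$, which is
a set of smaller dimension and of degree at most $C\Delta^2$.

Start with $Z=Y$, whose degree is at most $Cd^n$. Repeat the construction
on each component of what remains, ignoring the components inside
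$\{z_0=0\}$. Take for $B$ what remains after $\kappa+1$ rounds.
\end{proof}

\section{A Littlewood--Offord estimate}\label{sec:anti}
Let $\Omega\supset K$ be an algebraically closed field. The \emph{locus}
of $x\in\Omega^n$ is the zero set in $K^n$ of all the polynomials over
$K_0$ that vanish at $x$.

\begin{lem}\label{lem:anti}
Fix $\varepsilon_1,C_1>0$, and let $\delta=\lfloor\varepsilon_1d\rfloor$
and $1\le E\le cd$. Let $f$ be an $m$-tuple of polynomials whose
exponents run over a cube $\beta_0+\{0,\dotsc,\delta\}^n$, with
independent discrete coefficients in $K_0$ having atoms of mass at most
$\rho$. Suppose that the locus of $x\in(\Omega^*)^n$ is not small. Then
for every non-zero polynomial $\Phi$ on $\Omega^r$ of degree at most
$d^{C_1}$,
\[
\prob\big(\Phi(Jf(x))=0\big)\le d^C\rho^{cEd}.
\]
The constants may depend on $\varepsilon_1$ and $C_1$. A single $c$ works
for $p=0$ and for all $p>d^C$.
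\end{lem}
\begin{proof}
We use two simple facts. First, let $\sigma\ge2E$ be an integer. The
locus of $x$ is a curve of degree at least $E$ or has dimension at least
$2$. So by \eqref{eq:hilbert} there is a set $\Mm$ of at least
$E\sigma/2$ exponents $\gamma$, with $|\gamma|\le\sigma$, for which the
$x^\gamma$ are linearly independent over $K_0$. Second, if
$y_1,y_2,\dotsc\in\Omega$ span a space of dimension $j$ over $K_0$, and
$a_1,a_2,\dotsc$ are different coefficients of $f$, then $\sum a_iy_i$
has atoms of mass at most $\rho^j$. In both cases below $\sigma$ is of
order $d$, so the condition $\sigma\ge2E$ follows from $E\le cd$. Write
$\mathbf e_1,\dotsc,\mathbf e_m$ for the standard basis of $K^m$.

\smallskip\noindent\emph{Positive characteristic.} We separate the
derivatives by means of Frobenius, following Poonen \cite{Poo} and, for
non-uniform coefficients, \cite{OS}. Let $p^a$ be the least power of $p$
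exceeding $k$, and let $\sigma=\lfloor\delta/(2p^a)\rfloor$.
Multiplication by $x^{p^a\gamma}$ commutes with $J$. Condition on all the
coefficients except those with exponents $\beta_0+\alpha+p^a\gamma$,
where $|\alpha|\le k$ and $\gamma\in\Mm$. These exponents are distinct
and lie in the cube. Up to a fixed vector, $Jf(x)$ now equals
\[
\sum_{j,\alpha}\xi_{j\alpha}\,J(x^{\beta_0+\alpha}\mathbf e_j)(x),
\qquad
\xi_{j\alpha}=\sum_{\gamma\in\Mm}a_{j,\beta_0+\alpha+p^a\gamma}\,
x^{p^a\gamma}.
\]
The $r$ vectors here form a basis of $\Omega^r$, since $x^{\beta_0}\ne0$
and a polynomial of degree at most $k$ can have any Taylor expansion to
order $k$. As $K_0$ is perfect, the $x^{p^a\gamma}$ are linearly
independent over it. So the $\xi_{j\alpha}$ are independent variables
with atoms of mass at most $\rho^{|\Mm|}$. The Schwartz--Zippel lemma
bounds our probability by $\rho^{|\Mm|}\deg\Phi$, as required.

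\smallskip\noindent\emph{Zero or large characteristic.} Assume that $p=0$
or $p>d^{2^rC_1}$, and let $\sigma=\lfloor\delta/(2r)\rfloor$. Choose $r$
disjoint subcubes $\beta_l+\{0,\dotsc,\sigma+k\}^n$, $1\le l\le r$, and
condition on the coefficients outside them. Up to a fixed vector,
$Jf(x)=\Xi_1+\dotsb+\Xi_r$, where the $\Xi_l$ are the independent
contributions of the subcubes.

We first show that $\Xi_l$ lies in any given affine hyperplane with
probability at most $\eta=\rho^{|\Mm|/r}$. Let $(w_{j\alpha})$ be a
non-zero linear form on $\Omega^r$. Choose $j$ and $\alpha$ with
$w_{j\alpha}\ne0$ and $|\alpha|$ maximal. When the form is applied to
$\Xi_l$, the coefficient $a_{j,\beta}$ is multiplied by
$x^\beta\psi(\beta)$, where
$\psi(\beta)=\sum_{\alpha'}w_{j\alpha'}\binom{\beta}{\alpha'}$. The
finite difference of $\psi$ of order $\alpha$ is the constant
$w_{j\alpha}$, which gives
\[
w_{j\alpha}x^\beta=\sum_{\mu\le\alpha}(-1)^{|\alpha-\mu|}
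\binom\alpha\mu x^{-\mu}\cdot x^{\beta+\mu}\psi(\beta+\mu).
\]
Let $U$ be the $K_0$-span of the $x^\beta\psi(\beta)$ over the subcube.
Taking $\beta\in\beta_l+\Mm$ we see that $\sum_{\mu\le\alpha}x^{-\mu}U$
has dimension at least $|\Mm|$. There are at most $r$ summands, so
$\dim U\ge|\Mm|/r$, and the assertion follows.

To pass from hyperplanes to hypersurfaces we use decoupling \cite{CTV},
in the geometric form found in \cite{FKS}. Let $\pi_j(\Delta)$ be the
supremum of $\prob(\Xi_1+\dotsb+\Xi_j\in V)$ over irreducible
$V\subset\Omega^r$ of dimension less than $j$ and degree at most
$\Delta$, with $\pi_0=0$. Assume that $p=0$ or $p>\Delta$. If $V+w=V$,
then every line in the direction $w$ that meets $V$ does so in more than
$\Delta$ points, and therefore lies in $V$. So the translations
preserving $V$ form a proper linear subspace. Let $\Xi_j'$ be an
independent copy of $\Xi_j$. By Cauchy--Schwarz,
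\[
\prob(\Xi_1+\dotsb+\Xi_j\in V)^2\le
\prob\big(\Xi_1+\dotsb+\Xi_{j-1}\in(V-\Xi_j)\cap(V-\Xi_j')\big).
\]
The two translates coincide with probability at most $\eta$. Otherwise
their intersection has dimension less than $j-1$ and degree at most
$\Delta^2$. Thus
\[
\pi_j(\Delta)^2\le\eta+\Delta^2\pi_{j-1}(\Delta^2).
\]
By induction $\pi_j(\Delta)\le2\Delta^j\eta^{2^{-j}}$ whenever $p=0$ or
$p>\Delta^{2^j}$. We finish by applying this with $j=r$ to the components
of a translate of $\{\Phi=0\}$.
\end{proof}

\section{Avoiding the exceptional set}\label{sec:expose}
We now reveal the coefficients in blocks. Bezout's inequality bounds the
number of components present at each stage, and Lemma \ref{lem:anti}
deals with each of them. Arguments of this form were used by Poonen
\cite{Poo} for singular points and by Kozma and Zeitouni \cite{KZ} for
common zeros.

Let $A$ be as in Lemma \ref{lem:B}. Put
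$\delta=\lfloor\varepsilon_1d\rfloor$ and
$b'=\lfloor(d-1-n\delta)/\nu\rfloor$, where $\varepsilon_1>0$ is fixed so
small that for large $d$
\begin{equation}\label{eq:delta}
\delta<b',\qquad3n^2\delta+1\le A/(4n).
\end{equation}
For each $I\in\ZZ_+^n$ with $|I|\le\nu$, let $f^I$ be the part of $f$
with exponents in the cube $b'I+\{0,\dotsc,\delta\}^n$. There are $N-r$
such cubes. They are disjoint and contain only exponents of degree less
than $d$. Since $0\le\nu(b-b')\le n\delta+2\nu\le2n\delta$, an exponent
$\beta$ in the cube of $I$ satisfies
\begin{equation}\label{eq:near}
-2n\delta\le\beta_i-bI_i\le\delta.
\end{equation}

Let $f^*=f-\sum_If^I$, and condition on $f^*$. Take for $u_1,\dotsc,u_r$
the entries of $Jf^*$, homogenized to degree $d'$ with $x_i=z_i/z_0$. The
other $u_l$ are the homogenizations of the monomials $x^{bI}$. Fix a set
$B$ and a list as in Lemma \ref{lem:B}. They do not depend on the $f^I$.
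For $s=(x,\lambda)\in S$ put
\[
\phi_I(s)=x^{-bI}\lambda Jf^I(x)\in K^n,\qquad
\Lambda(s)=\big(\lambda,(\phi_I(s))_I\big).
\]
Then $\Lambda(s)$ is a non-zero $n\times N$ matrix, and
\begin{equation}\label{eq:relation}
\Lambda(s)\,u(1,x)=\lambda Jf(x).
\end{equation}

\begin{lem}\label{lem:avoid}
With probability at least $1-d^C\rho^{cEd}$ there is a union $\Gamma$ of
at most $d^C$ small sets such that every $s=(x,\lambda)\in S$ with
$([1:x],[\Lambda(s)])\in B$ has $x\in\Gamma$.
\end{lem}
\begin{proof}
For an irreducible closed $V\subset S\times(K^n)^l$, let $V_S$ be the
closure of its projection to $S$. Call $V$ \emph{thin} if
\[
\dim V+n\dim V_S<nl.
\]
Note that there are no thin sets when $l=0$. We begin with $l=N-r$ and
the closed set
\[
\{(x,\lambda,y_1,\dotsc,y_l):([1:x],[\lambda,y_1,\dotsc,y_l])\in B\}.
\]
It has degree at most $d^C$ and dimension at most $nN-\kappa-1$. By our
choice of $\kappa$ all its components are thin.

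Suppose that we have a family of thin sets in $S\times(K^n)^l$, of total
degree at most $d^C$, determined by the blocks revealed so far. Let $f^I$
be the next block, corresponding to the first remaining column $y_1$. Let
$V$ be in the family. Let $s=(x,\lambda)$ be the generic point of $V_S$,
with coordinates in an algebraic closure $\Omega$ of $K(V_S)$. If the
locus of $x$ is small, add it to $\Gamma$ and discard $V$. Otherwise
replace $V$ by the components of
\[
V'=\{(s',y_2,\dotsc,y_l):(s',\phi_I(s'),y_2,\dotsc,y_l)\in V\}.
\]
By Bezout's inequality $\deg V'\le(Cd)^n\deg V$. We claim that, except
with probability $d^C\rho^{cEd}$, all the components of $V'$ are thin.

The fibre $V_s\subset(\Omega^n)^l$ has dimension $w=\dim V-\dim V_S$ and
degree at most $\deg V$. Put $j=\max(0,w-n+1)$. Choose $j$ of the scalar
coordinates of $(y_2,\dotsc,y_l)$, and project $V_s$ to these together
with $y_1$. As $n+j>w$, the image lies in the zero set of a non-zero
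polynomial of degree at most $\deg V$. Expand this polynomial in the $j$
chosen coordinates and pick one non-zero coefficient, which is a
polynomial in $y_1$. Let $\Psi(y_1)$ be the product of these coefficients
over all choices of $j$ coordinates. Then $\Psi\ne0$ and
$\deg\Psi\le C\deg V$. If the slice of $V_s$ over some value of $y_1$ is
non-empty and has dimension at least $j$, then it projects dominantly to
some $j$ coordinates, and so $\Psi(y_1)=0$.

Since $\lambda$ has rank $n$, the polynomial
$\Phi(v)=\Psi(x^{-bI}\lambda v)$ on $\Omega^r$ is non-zero. By Lemma
\ref{lem:anti} we have $\Psi(\phi_I(s))\ne0$, except with probability
$d^C\rho^{cEd}$. In that case the fibre $V'_s$ is empty or has dimension
at most $w-n$. Now let $V''$ be a component of $V'$. If $V''_S=V_S$, then
$\dim V''\le\dim V-n$. If not, then $\dim V''_S\le\dim V_S-1$ and
$\dim V''\le\dim V$. Either way $V''$ is thin in $S\times(K^n)^{l-1}$,
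which proves the claim.

There are $N-r$ steps, and at most $d^C$ sets at each. So with the stated
probability the claim holds throughout, and the family is empty when we
reach $l=0$. A point $s$ as in the lemma must therefore have been
discarded at some step, and then $x\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that the event of Lemma \ref{lem:avoid} occurs. If
$\lambda Jf(x)=0$ and $x\notin\Gamma$, then by \eqref{eq:relation} the
point $([1:x],[\Lambda(s)])$ lies in $Y\setminus B$. By \eqref{eq:near},
the entries of $(x_1\dotsm x_n)^{2n\delta}\Lambda(s)$ are polynomials,
linear in $\lambda$ and of degree at most $3n^2\delta$ in $x$. Substitute
this matrix and $z=(1,x)$ into the triples of Lemma \ref{lem:B}. This
gives \eqref{eq:identity}, and the bound on the degree in $x$ follows
from \eqref{eq:delta}.
\end{proof}

\section{Curves and proofs of the theorems}\label{sec:curves}
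Let $\Ff$ be the function field of a curve over $K$. For a tuple $y$ of
elements of $\Ff$, let $h(y)$ be the degree of the pullback of $\Oo(1)$
under $[1:y]$. When $K=\CC$ we also allow $\Ff$ to be the field of
meromorphic functions on $\CC$. Then $h(y)$ is the Nevanlinna--Cartan
characteristic of $[1:y]$, a function of the radius, and inequalities
between heights are understood up to bounded terms. In both cases
$\max h(y_i)\le h(y)\le\sum h(y_i)$.

\begin{lem}\label{lem:height}
Let $f$ satisfy the conclusion of Theorem \ref{thm:main}. If
$(x,\lambda)\in S(\Ff)$, $\lambda Jf(x)=0$ and $x\notin\Gamma(\Ff)$, then
$h(\lambda)\ge Ah(x)/(4n)$.
\end{lem}
\begin{proof}
The conclusion of the theorem is an inclusion between constructible sets
over the algebraically closed field $K$, so it holds for $\Ff$-points
too. From \eqref{eq:identity},
\[
At\,h(x_i)\le h(P(x,\lambda))+h(Q(x,\lambda))\le
2t\,h(\lambda)+\frac{At}{2n}h(x).
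\]
Divide by $t$ and sum over $i$.
\end{proof}

\begin{lem}\label{lem:curves}
Let $F$ be a form of degree $d$ on $\PP^n$, $n\ge1$. Suppose that
$f(x)=F(1,x)$ satisfies the conclusion of Theorem \ref{thm:main} with
$m=1$ and $k=n$. Consider curves that lie neither in a coordinate
hyperplane nor in the closure of $\Gamma$.
\begin{enumerate}
\item Every such irreducible curve $T\subset X_F$ has geometric genus
$g\ge cd\deg T$.
\item If $K=\CC$, there is no such entire curve in $X_F$ or in
$\PP^n\setminus X_F$.
\end{enumerate}
\end{lem}
\begin{proof}
The curve gives a non-constant point $x\in(\Ff^*)^n$ outside
$\Gamma(\Ff)$. In case (1) we have $\Ff=K(T)$, and we let $\tau$ be one
of the $x_i$ with $dx_i\ne0$. In case (2) we let $\tau$ be the coordinate
on $\CC$. Write $\partial^{(j)}$ for the $j$th Hasse derivative with
respect to $\tau$, which is $(d/d\tau)^j/j!$ in characteristic zero. Thus
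$y\mapsto\sum_j\omega^j\partial^{(j)}y$ is a homomorphism of $K$-algebras
$\Ff\to\Ff[[\omega]]$. Put
$\xi_i=\sum_{j\ge1}\omega^j\partial^{(j)}x_i/x_i$, and let $\lambda_j$ be
the row vector of the coefficients of $\omega^j$ in the $\xi^\alpha$,
$|\alpha|\le n$. The homomorphism sends $x_i$ to $x_i(1+\xi_i)$, so
\[
\partial^{(j)}\big(f(x)\big)=\lambda_jJf(x)\qquad(0\le j\le n).
\]
The rows $\lambda_0,\dotsc,\lambda_n$ are independent, because some
$\xi_i$ has order exactly one in $\omega$.

If $f(x)=0$, let $\lambda$ have the rows $\lambda_1,\dotsc,\lambda_n$.
Otherwise put $y=f(x)$, and let $\lambda$ have the rows
$\lambda_j-(\partial^{(j)}y/y)\lambda_0$, $1\le j\le n$. In both cases
$\lambda$ has rank $n$ and $\lambda Jf(x)=0$. Lemma \ref{lem:height}
gives
\begin{equation}\label{eq:lower}
h(\lambda)\ge cd\,h(x).
\end{equation}

For (1), consider a place of $\Ff$ with local parameter $\zeta$. By the
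chain rule, $\partial^{(j)}x_i$ is a universal polynomial in
$(d\tau/d\zeta)^{-1}$ and in the Hasse derivatives of $x_i$ and $\tau$
with respect to $\zeta$, of order at most $j$. So its pole order is at
most $C$ times the sum of the pole orders of $x_i$ and $\tau$ and the
order of the zero of $d\tau$, if there is one. The differential $d\tau$
has at most $2g+2h(\tau)$ zeros, counted with multiplicity. Hence
$h(\lambda)\le C(g+h(x))$. Since $h(x)=\deg T$, part (1) follows from
\eqref{eq:lower}.

For (2) we use the lemma on the logarithmic derivative \cite{Hay}. For a
non-constant meromorphic $y$ it gives, outside a set of radii of finite
measure,
\[
h(\partial^{(j)}y/y)\le j\overline N(y)+o(h(y)),
\]
where $\overline N(y)$ is the counting function of the zeros and poles of
$y$, without multiplicity. We have $\overline N(x_i)\le2h(x)$. If the
curve omits $X_F$, then $f(x)$ has no zeros, and its poles are among the
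points where the curve meets $\{z_0=0\}$. So
$\overline N(f(x))\le h(x)$. Therefore $h(\lambda)\le(C+o(1))h(x)$ along
an unbounded set of radii. As $h(x)\to\infty$, this contradicts
\eqref{eq:lower} for large $d$.
\end{proof}

Coordinate hyperplanes are handled as in \cite{KZ}, by noting that the
restriction of a random form to a coordinate subspace is a random form in
fewer variables. Say that $F$ is \emph{$E$-good} if, for every coordinate
subspace of dimension $n'\ge1$, the dehomogenized restriction of $F$
satisfies the conclusion of Theorem \ref{thm:main} in $n'$ variables,
with $m=1$ and $k=n'$. Then
\begin{equation}\label{eq:good}
\prob(F\textrm{ is not $E$-good})\le d^C\rho^{cEd}.
\end{equation}
Given any curve, we apply Lemma \ref{lem:curves} in the smallest
coordinate subspace that contains it. From now on $E$ is fixed, and the
constants may depend on it.

\begin{proof}[Proof of Theorem \ref{thm:signs}]
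Take $K_0=\CC$, $\rho=\frac12$ and $E=1$, so that small sets are finite.
If $F$ is $1$-good, then by Lemma \ref{lem:curves} neither $X_F$ nor its
complement contains an entire curve. This implies that $X_F$ is
hyperbolic, by Brody's theorem \cite{Brody}, and that its complement is
hyperbolic, by Green's theorem \cite{Gre}. Now use \eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Take $K_0=\FF_q$ and $\rho=1/q$, and fix $E$ so that $cE\ge3$ in
\eqref{eq:good}. Then $F$ is $E$-good with probability $1-O(q^{-2d})$.
Suppose that it is, and that $T\subset X_F$ violates the genus bound of
Lemma \ref{lem:curves}. Then the union $\widetilde T$ of the conjugates
of $T$ has degree less than $E$. It lies in $X_F$, and there are only
finitely many possibilities for it, independently of $d$.

If $T$ is not a line over $\FF_q$, then $\deg\widetilde T\ge2$. By
\eqref{eq:hilbert}, vanishing on $\widetilde T$ then imposes at least
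$2d+1$ independent linear conditions over $\FF_q$, and so has probability
at most $q^{-2d-1}$. This proves the first assertion. A given line over
$\FF_q$ lies in $X_F$ with probability $q^{-d-1}$, and two given lines do
so with probability at most $q^{-2d-1}$. The second assertion follows by
inclusion and exclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zariski}]
We take $K_0=K$ and use the constants of characteristic zero. Fix $E\ge3$
with $cE\ge2$ in \eqref{eq:good}, and fix a large $d$. All the data in
Theorem \ref{thm:main} are bounded in number and in degree. So being
$E$-good is expressed by one first order formula in the coefficients of
$F$, the same for all algebraically closed fields. By elimination of
quantifiers, the forms that are not $E$-good make up a constructible set
$\Rr$ defined over $\ZZ$.

Suppose that $\Rr(\CC)$ has codimension $j$. Then so does
$\Rr(\overline{\FF}_p)$ for every large prime $p$. Fix such a prime with
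$p>d^C$. By the Lang--Weil estimate \cite{LW} there are infinitely many
powers $q$ of $p$ for which at least a fraction $q^{-j}/2$ of the forms
over $\FF_q$ lie in $\Rr$. But \eqref{eq:good}, with
$K=\overline{\FF}_p$ and $\rho=1/q$, bounds this fraction by
$d^Cq^{-2d}$. Letting $q\to\infty$ gives $j\ge2d$.

Now let $F\notin\Rr(\CC)$, and suppose that $X_F$ or its complement
contains an entire curve. By Lemma \ref{lem:curves} the Zariski closure
$T$ of this curve is an irreducible curve of degree less than $E$. In the
first case $F$ vanishes on $T$. In the second, Picard's theorem shows
that the normalization of $T$ is $\PP^1$, and that $F$ pulls back to a
product of powers of two linear forms. If $T$ is a line, then $F\in\Ll$
or $F\in\Ll'$ respectively. Otherwise, by \eqref{eq:hilbert}, restriction
of forms to $T$ has rank at least $2d+1$, while the possible pairs
$(T,F|_T)$ lie in finitely many families of dimension at most $C$. So
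these $F$ lie in a closed set of codimension at least $2d-C$.

We have $\Ll\subset\Ll'$. Every member of $\Ll$ defines a non-hyperbolic
hypersurface, and a dense set of members of $\Ll'$ have non-hyperbolic
complement. With the theorems of Brody and Green, this gives the two
decompositions.

It remains to find the codimensions of $\Ll$ and $\Ll'$. Call a line
\emph{special} for $F$ if $F$ vanishes on it or has at most two distinct
zeros on it. For a fixed line, vanishing has codimension $d+1$, and being
special is a closed condition of pure codimension $d-2$. Lines depend on
$2n-2$ parameters. The count of the previous paragraphs, applied to a
pair of lines, shows that the forms with two special lines have
codimension at least $2d-C>d+1$. So each component of the two incidence
varieties maps generically injectively to the space of forms. The
codimensions are therefore $(d+1)-(2n-2)$ and $(d-2)-(2n-2)$.
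\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ample}]
Let $X=\{F_1=\dotsb=F_m=0\}$. The points of $\PP(\Omega^1_X)$ are the
pairs formed by a point of $X$ and a line tangent to $X$ there. The
tautological class is $G-2H$, where $G$ is the Pl\"ucker class of the
line. The class $G$ is nef, $G+H$ is ample, and
\[
5(G-2H)=3(G-4H)+2(G+H).
\]
So it suffices to show that $G\cdot T\ge4H\cdot T$ for every irreducible
curve $T\subset\PP(\Omega^1_X)$ with $H\cdot T>0$.

After renumbering the coordinates, the generic point of $T$ consists of a
point $[1:x_1:\dotsb:x_{n'}:0:\dotsb:0]$, with $n'\ge1$ and all
$x_i\ne0$, and a direction $\xi=(\xi_1,\dotsc,\xi_n)$ with some
$\xi_i=1$. The $\xi_i$ are proportional to some of the Pl\"ucker
coordinates. Hence in $K(T)$ we have $h(\xi)\le G\cdot T$ and
$h(x)=H\cdot T$.

Let $f_j$ and $f_{ji}$, for $i>n'$, be the dehomogenized restrictions of
$F_j$ and $\partial F_j/\partial z_i$ to this coordinate subspace. They
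involve disjoint sets of the original coefficients. So Theorem
\ref{thm:main}, with $k=E=1$, applies to the tuple of all of them. With
probability at least $1-Ce^{-cd}$ its conclusion holds for all coordinate
subspaces at once. The equations
\[
f_j(x)=0,\qquad
\sum_{i\le n'}\frac{\xi_i}{x_i}\cdot x_i\frac{\partial f_j}{\partial x_i}(x)
+\sum_{i>n'}\xi_if_{ji}(x)=0\qquad(1\le j\le m)
\]
are $2m\ge n'$ independent linear relations between the entries of $J$ of
this tuple. Choosing $n'$ of them in Lemma \ref{lem:height}, we get
$cd\,h(x)\le C(h(\xi)+h(x))$. For large $d$ this gives
$G\cdot T\ge4H\cdot T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} G. B\'erczi and F. Kirwan, \emph{Non-reductive geometric
invariant theory and hyperbolicity}, Invent. Math. 235 (2024), 81--127.

\bibitem{Brody} R. Brody, \emph{Compact manifolds and hyperbolicity},
Trans. Amer. Math. Soc. 235 (1978), 213--219.

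\bibitem{Bro} D. Brotbek, \emph{On the hyperbolicity of general
hypersurfaces}, Publ. Math. IH\'ES 126 (2017), 1--34.

\bibitem{BDa} D. Brotbek and L. Darondeau, \emph{Complete intersection
varieties with ample cotangent bundles}, Invent. Math. 212 (2018),
913--940.

\bibitem{BDe} D. Brotbek and Y. Deng, \emph{Kobayashi hyperbolicity of
the complements of general hypersurfaces of high degree}, Geom. Funct.
Anal. 29 (2019), 690--750.

\bibitem{BS} T. Browning and W. Sawin, \emph{Random Diophantine equations
of large degree}, arXiv:2510.26191.

\bibitem{Cha} M. Chardin, \emph{Une majoration de la fonction de Hilbert
et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc.
Math. France 117 (1989), 305--318.

\bibitem{Cle} H. Clemens, \emph{Curves on generic hypersurfaces}, Ann.
Sci. \'Ecole Norm. Sup. 19 (1986), 629--636.

\bibitem{CTV} K. Costello, T. Tao and V. Vu, \emph{Random symmetric
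matrices are almost surely nonsingular}, Duke Math. J. 135 (2006),
395--413.

\bibitem{Deb} O. Debarre, \emph{Varieties with ample cotangent bundle},
Compos. Math. 141 (2005), 1445--1459.

\bibitem{FKS} J. Fox, M. Kwan and H. Spink, \emph{Geometric and o-minimal
Littlewood--Offord problems}, Ann. Probab. 51 (2023), 101--126.

\bibitem{Gre} M. Green, \emph{The hyperbolicity of the complement of
$2n+1$ hyperplanes in general position in $\PP_n$, and related results},
Proc. Amer. Math. Soc. 66 (1977), 109--113.

\bibitem{GHX} B. Guo, L. Hou and S.-Y. Xie, \emph{Kobayashi hyperbolicity
conjecture}, arXiv:2612.13488.

\bibitem{Hab} P. Habegger, \emph{Effective height upper bounds on
algebraic tori}, arXiv:1201.3255.

\bibitem{Hay} W. K. Hayman, \emph{Meromorphic functions}, Clarendon
Press, Oxford, 1964.

\bibitem{Hei} J. Heintz, \emph{Definability and fast quantifier
elimination in algebraically closed fields}, Theoret. Comput. Sci. 24
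(1983), 239--277.

\bibitem{KZ} G. Kozma and O. Zeitouni, \emph{On common roots of random
Bernoulli polynomials}, Int. Math. Res. Not. (2013), 4334--4347.

\bibitem{LW} S. Lang and A. Weil, \emph{Number of points of varieties in
finite fields}, Amer. J. Math. 76 (1954), 819--827.

\bibitem{OS} K. Ono and A. Swaminathan, \emph{On a conjecture of Browning
and Sawin on random hypersurfaces with sign coefficients},
arXiv:2609.18879.

\bibitem{Poo} B. Poonen, \emph{Bertini theorems over finite fields}, Ann.
of Math. 160 (2004), 1099--1127.

\bibitem{RW} E. Riedl and M. Woolf, \emph{Rational curves on complete
intersections in positive characteristic}, arXiv:1609.05958.

\bibitem{Shi} T. Shioda, \emph{An example of unirational surfaces in
characteristic $p$}, Math. Ann. 211 (1974), 233--236.

\bibitem{Siu} Y.-T. Siu, \emph{Hyperbolicity of generic high-degree
hypersurfaces in complex projective space}, Invent. Math. 202 (2015),
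1069--1166.

\bibitem{Som} M. Sombra, \emph{Bounds for the Hilbert function of
polynomial ideals and for the degrees in the Nullstellensatz}, J. Pure
Appl. Algebra 117/118 (1997), 565--599.

\bibitem{Voi} C. Voisin, \emph{On a conjecture of Clemens on rational
curves on hypersurfaces}, J. Differential Geom. 44 (1996), 200--213.

\bibitem{Xie} S.-Y. Xie, \emph{On the ampleness of the cotangent bundles
of complete intersections}, Invent. Math. 212 (2018), 941--996.

\end{thebibliography}
\end{document}
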